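# The local limit of traffic models with averaged downstream velocity: general kernels, rough markers and vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study traffic models in which drivers adopt the mean velocity of the traffic ahead. Apart from monotone data, smooth solutions and affine velocity laws, their local limit was known only for the exponential kernel, under structural restrictions. We prove convergence for every monotone kernel whose derivative is not almost everywhere zero. The result covers the scalar model and the generalized Aw–Rascle–Zhang system, including vacuum. Away from vacuum we obtain the sharp rate $\sqrt\varepsilon$ for the system, and an Oleinik-type estimate extends convergence to all monotone kernels for concave fluxes and one-sided Lipschitz initial velocities. An example shows that for very rough markers the limit exists but does not solve the local system.

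## 1. The problem and the results

Throughout, the kernel $\eta$ is a bounded nonincreasing probability density on $(0,\infty)$, and
$$\langle g\rangle(x)=\int_0^\infty\eta(z)\,g(x+\varepsilon z)\,dz .$$
Chiarello, Friedrich, Goatin and Göttlich [6] introduced the system
$$\partial_t\rho+\partial_x(\rho W)=0,\qquad \partial_tu+W\partial_xu=0,\qquad W=\langle v\rangle,\quad v=V(\rho,u),\tag{1.1}$$
for the density $\rho$ and a driver marker $u$. For constant $u$ it is the scalar model of [12]. The problem is whether, as $\varepsilon\to0$, solutions converge to the admissible solution of the generalized Aw–Rascle–Zhang system
$$\partial_t\rho+\partial_x(\rho v)=0,\qquad\partial_t(\rho u)+\partial_x(\rho uv)=0.\tag{1.2}$$

### Previous results

**Scalar model.** Friedrich, Göttlich, Keimer and Pflug [11] proved convergence for monotone data, and for BV data with the exponential kernel under restrictions on $V$. Ben Porat [5] treated bounded data for the exponential kernel, under conditions that force a strictly concave flux. For other kernels he treated smooth solutions before shocks form.

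**The system.** Amadori, Chiarello, Cipollone, Gong and Keimer [1] proved convergence for the exponential kernel and BV data, under a restriction on the data and on $V$ (their condition (50)). With vacuum they obtain a weak solution. In [1, §7] they list as open the removal of (50), other kernels, and uniqueness at vacuum.

**Averaged density.** More is known when the density is averaged instead of the velocity [7, 9, 13]. Those scalar models coincide with ours only for affine $V$. Marconi and Spinolo [15] treated the system with velocity $V(\langle\rho\rangle,u)$ and exponential kernel.

**The local system.** Uniqueness results for (1.2) include [4] (no vacuum), [16] (Lipschitz markers) and [19] (limits of particle approximations).

### Assumptions

We call $\eta$ **sloping** if $\eta'<0$ on a set of positive measure. Every absolutely continuous kernel is sloping. So is every piecewise $C^1$ kernel that is not piecewise constant.

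Let $I$ be a compact interval. For the system we assume:

**(V)** $V$ is continuous on $[0,\bar\rho]\times I$ and strictly decreasing in $\rho$, with $V(\bar\rho,\cdot)\le0$ and $|V(\rho,u)-V(\rho',u)|\le K|\log(\rho/\rho')|$.

The last condition holds if $V$ is Lipschitz in $\rho$. The data $(\rho_0,u_0)$ are measurable with values in $\mathcal U=\{V\ge0\}$. We write $(\rho_\varepsilon,u_\varepsilon)$ for any $\mathcal U$-valued distributional solution of (1.1), and $X_\varepsilon(t,a)$ for the flow of $W$. Such solutions exist globally (see the Appendix). We fix an arbitrary time horizon $t_*$.

**Theorem 1 (scalar model).** *Let $\eta$ be sloping. Let $V=V(\rho)$ be Lipschitz and nonincreasing on $[0,\bar\rho]$, normalized by $V(\bar\rho)=0$, and let $0\le\rho_0\le\bar\rho$. Then $\rho_\varepsilon$ converges in $C([0,t_*];L^1_{\rm loc})$ to the Kruzhkov solution of $\partial_t\rho+\partial_x(\rho V(\rho))=0$.*

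*If also $\operatorname{ess\,sup}V'<0$, $\rho_0$ has bounded variation and $\int z^2\eta<\infty$, the error is $O(\sqrt\varepsilon)$.*

For the system, label each car by its initial position $a$. Its free speed is $f(a)=V(0,u_0(a))$, and we put $\bar v=\operatorname{ess\,sup}f$. For $0\le k<V(0,u)$, let $R(k,u)$ be the density with $V(R,u)=k$. Define
$$T(a,k)=\begin{cases}\rho_0(a)/R(k,u_0(a)),&k<f(a),\\+\infty,&k\ge f(a),\end{cases}\qquad \ell_k(a,b)=\int_a^bT(c,k)\,dc .$$
Thus $\ell_k(a,b)$ is the length that the cars between $a$ and $b$ occupy when they all drive at speed $k$.

A **motion** is a function $X(t,a)$, nondecreasing in $a$, with $X(0,a)=a$ and $0\le X(t,a)-X(s,a)\le\bar v(t-s)$ for $s\le t$. It is **admissible** if for all $a<b$, $0\le t_0\le t$ and $k\ge0$,
$$X(t,a)\le\max\Big\{\max_{t_0\le s\le t}[X(s,b)+k(t-s)]-\ell_k(a,b),\ X(t_0,b)+k(t-t_0)\Big\},\tag{U}$$
$$X(t,a)\ge\min\Big\{\min_{t_0\le s\le t}[X(s,b)+k(t-s)],\ X(t_0,a)+k(t-t_0)\Big\}-\ell_k(a,b).\tag{L}$$
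These conditions do not involve $\eta$. Jumps of $X(t,\cdot)$ are newly opened vacuum regions.

In (1.1), drivers also react to the marker on empty road, although it belongs to no car. For uniqueness we normalize it by
$$f=\bar v\quad\text{a.e. on }\{\rho_0=0\}.\tag{1.3}$$
This holds automatically if $\rho_0>0$ a.e. or if $V(0,\cdot)$ is constant. It can always be arranged without changing $(\rho_0,\rho_0u_0)$.

We use the entropy inequalities (compare [2, 3])
$$\partial_t\mathcal E_k+\partial_x\big(\mathcal E_kv-|v-k|\big)\le0,\qquad\mathcal E_k=\Big|1-\frac{\rho}{R(k,u)}\Big|.\tag{1.4}$$

**Theorem 2 (system, vacuum allowed).** *Assume (V) and (1.3), and let $\eta$ be sloping.*

*(a) There is an admissible motion $X$, unique up to countably many labels. For all but countably many $a$, $X_\varepsilon(\cdot,a)\to X(\cdot,a)$ locally uniformly. For each $t$, $(\rho_\varepsilon,\rho_\varepsilon u_\varepsilon)(t)$ converges weakly-∗ to the push-forward $(\rho,\rho u)(t)$ of $(\rho_0,\rho_0u_0)\,da$ under $X(t,\cdot)$.*

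*(b) If $u_0$ is continuous at almost every point, for example if $u_0\in BV_{\rm loc}$, the limit is a weak solution of (1.2).*

*(c) If in addition $\rho V$ is strictly concave in $\rho$, the convergence is strong in $L^1_{\rm loc}([0,\infty)\times\mathbb R)$. Moreover, (1.4) holds in $\{X(t,a)<x<X(t,b)\}$ whenever $0\le k<\operatorname{ess\,inf}_{(a,b)}f$.*

*Without (1.3), subsequential limits exist, and (b) and (c) hold for each of them.*

**Theorem 3 (system, no vacuum).** *Assume (V), with $V\in C^2$ and $\partial_\rho V<0$ for $\rho>0$. Put $v_0=V(\rho_0,u_0)$ and suppose that*
$$k_+:=\operatorname{ess\,sup}v_0<\min_IV(0,\cdot).$$
*Then (1.2) has exactly one weak solution with values in $\{0\le V\le k_+\}$ that satisfies (1.4), with its initial term, for all $k\in[0,k_+]$. The pair $(\rho_\varepsilon,u_\varepsilon)$ converges to it in $C([0,t_*];L^1_{\rm loc})$ in each of these cases:*

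*(a) $\eta$ is sloping.*

*(b) $\eta$ is arbitrary, for instance $\mathbf 1_{(0,1)}$, the flux $\rho V$ is concave in $\rho$, and $v_0(y)-v_0(x)\le A_0(y-x)$ for some $A_0\ge0$ and all $x<y$.*

*In case (a), if $\rho_0,u_0$ have bounded variation and $\int z^2\eta<\infty$, the error is $O(\sqrt\varepsilon)$.*

**Proposition 4.** *The rate $\sqrt\varepsilon$ in Theorems 1 and 3 cannot be improved. Theorem 2(b) fails without the continuity assumption, even if $\rho_0>0$ everywhere.*

### Method and scope

Following Marconi and Spinolo [15], we attach the marker to the cars, so that it acts as a transported coefficient. They give up total variation bounds on $\rho$ and instead prove a one-sided estimate for the nonlocal term.

Their pointwise estimate needs the exponential kernel and derivatives of $u$. We prove one-sided estimates for the time integral of the nonlocal term along trajectories, which needs neither. A pointwise Oleinik bound, for the local solution, is used in Theorem 3(b).

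Entropy dissipation replaces total variation also in [7], and a Hamilton–Jacobi viewpoint appears in [13]. Both are suggested as possible routes in [1].

Three questions remain open:

- non-sloping kernels outside Theorem 3(b);
- uniqueness of the limit without (1.3);
- whether entropy inequalities alone, without (U) and (L), select the solution at vacuum.

## 2. Dissipation

This section and the Appendix do not use strict monotonicity of $V$. We often drop the index $\varepsilon$. Constants $C$ are independent of $\varepsilon$ and of mollification parameters.

Let $\mu=-d\eta$, a positive measure on $(0,\infty)$ of mass $\eta(0+)$. Since $\langle g\rangle(x)=\varepsilon^{-1}\int d\mu(z)\int_x^{x+\varepsilon z}g$, we have
$$\partial_x\langle g\rangle=\frac1\varepsilon\int[g(x+\varepsilon z)-g(x)]\,d\mu(z).\tag{2.1}$$
So $W$ is Lipschitz in $x$, and the solution is given by the flow. With $J=\partial_aX$,
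$$u(t,X)=u_0(a),\qquad\rho(t,X)\,J=\rho_0(a),\qquad\partial_tJ=J\,\partial_xW .$$
We regard functions of $(t,x)$ as functions of $(t,a)$ through $x=X(t,a)$. Then $dx=J\,da$, and the distribution $\partial_t(JA)+\partial_aB$ corresponds to $\partial_tA+\partial_x(AW+B)$.

If $\Phi$ is convex and $\gamma(t,a)$ is a subgradient of $\Phi$ at $v(t,a)$, then (2.1) gives
$$\gamma\,\partial_tJ\le\partial_a\langle\Phi(v)\rangle.\tag{2.2}$$
Write $v^z(t,x)=v(t,x+\varepsilon z)$ and define
$$D=\frac1{2\varepsilon}\int|v^z-v|^2\,d\mu(z),\qquad\theta=\int\eta(z)\,|v^z-v|\,dz .$$

**Lemma 5.** *Let $Q_y=(0,t_*)\times(y,y+1)$. For every kernel, $\iint_{Q_y}D\,dx\,dt\le C$ uniformly in $y$. If $\eta$ is sloping, then*
$$\|v^z-v\|_{L^2(Q_y)}\le C(1+z)\sqrt\varepsilon .\tag{2.3}$$
*In that case $\sup_y\iint_{Q_y}\theta\to0$, and this quantity is $O(\sqrt\varepsilon)$ if $\int z\eta<\infty$.*

*Proof.* Let $E(t,a)=\int_1^{J}V(\rho_0(a)/j,u_0(a))\,dj$. The integrand lies in $[0,\bar v]$, so $E\ge-\bar v$. Also $E(0,\cdot)=0$. By (2.1),
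$$\partial_tE=v\,\partial_tJ=\partial_a\langle v^2/2\rangle-JD.\tag{2.4}$$
Integrating over $0<t<t_*$ and $y-\bar vt_*<a<y+1$ gives the first claim.

Let $N_y(z)=\|v^z-v\|_{L^2(Q_y)}$, so that $\int N_y^2\,d\mu\le C\varepsilon$. If $\eta$ is sloping, then $\mu\ge c\mathbf 1_A\,dz$ for some $c>0$ and some bounded set $A$ of positive measure. Choose $r_0>0$ so that $A_r=A\cap(A+r)$ has measure at least $|A|/2$ for $0\le r\le r_0$. For $z\in A_r$,
$$N_y(r)\le N_y(z)+N_{y+\varepsilon r}(z-r).$$
Squaring and averaging over $A_r$ gives $N_y(r)^2\le C\varepsilon$ for all $y$ and $r\le r_0$. The triangle inequality gives (2.3). Finally,
$$\iint_{Q_y}\theta\le C\int\eta(z)\min\{1,(1+z)\sqrt\varepsilon\}\,dz .\qquad∎$$

For $\eta=\mathbf 1_{(0,1)}$, every $\varepsilon$-periodic profile is a travelling wave. So (2.3) cannot hold uniformly in the data for that kernel.

**Notation.** Let $\phi(x)=e^{-|x|}$ and $\|g\|=\int|g|\phi$. For $0<\delta<1$, let $\omega_\delta$ be a standard nonnegative mollifier supported in $(0,\delta)$.

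We use two elementary facts.

**(F1)** Let $b_n$ be uniformly bi-Lipschitz homeomorphisms of $\mathbb R$ converging locally uniformly to $b$. Then $g\circ b_n\to g\circ b$ in $L^1_{\rm loc}$, uniformly for $g$ in compact subsets of $L^1_{\rm loc}$. This follows by approximating $g$ with continuous functions.

**(F2)** Suppose that $x\mapsto\Gamma(x,\cdot)\in C^0$ is integrable and has total variation at most $L$ in the sup norm. Then for every measurable $w$,
$$\Big|\int[\Gamma(x,w(x+h))-\Gamma(x,w(x))]\,dx\Big|\le L|h|.$$
Indeed, the integral equals $\int[\Gamma(x-h,w(x))-\Gamma(x,w(x))]\,dx$.

## 3. Proof of Theorem 1

Let $c\in[0,\bar\rho]$. We have $J|\rho-c|=|\rho_0-cJ|$, and $-\operatorname{sgn}(\rho-c)$ is a subgradient of $|\cdot-V(c)|$ at $v$. So (2.2) gives
$$\partial_t|\rho-c|+\partial_x\big(|\rho-c|\,W-c\,\langle|v-V(c)|\rangle\big)\le0 .$$
Kruzhkov's entropy flux is $|\rho-c|v-c|v-V(c)|$. The flux above exceeds it by
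$$\mathrm{Err}(t,x,c)=|\rho-c|(W-v)-c\big(\langle|v-V(c)|\rangle-|v-V(c)|\big),\qquad|\mathrm{Err}|\le2\bar\rho\,\theta .$$

Let $\tilde\rho$ be the Kruzhkov solution, and set
$$\tilde m(\delta)=\sup\{\|\tilde\rho(t+h,\cdot+r)-\tilde\rho(t)\|:\ t\le t_*,\ 0\le h,r\le\delta\}.$$
Then $\tilde m(\delta)\to0$, and $\tilde m(\delta)\le C\delta$ for BV data.

Double the variables as in [14], with test function $\phi(x)\omega_\delta(y-x)\omega_\delta(s-t)\mathbf 1_{[0,t_1]}(t)$. This gives
$$\|\rho(t_1)-\tilde\rho(t_1)\|\le C\tilde m(\delta)+C\int_0^{t_1}\big(\|\rho-\tilde\rho\|+\|\theta\|\big)dt+|\mathcal R|,$$
where
$$\mathcal R=\int_0^{t_1}\!\!\iiint\mathrm{Err}(t,x,\tilde\rho(s,y))\,\phi(x)\,\omega_\delta'(y-x)\,\omega_\delta(s-t)\,dy\,ds\,dx\,dt .$$
We have $|\mathcal R|\le C\delta^{-1}\int_0^{t_*}\|\theta\|\,dt$. Lemma 5 and Gronwall's inequality give convergence, on letting $\varepsilon\to0$ and then $\delta\to0$.

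For the rate, put $N(r,c)=\int_0^r|r'-c|V'(r')\,dr'-c|V(r)-V(c)|$. Since now $|\rho^z-\rho|\le C|v^z-v|$,
$$\mathrm{Err}=\langle N(\rho,c)\rangle-N(\rho,c)+O\Big(\int\eta(z)|v^z-v|^2dz\Big).$$
By (2.3), the last term contributes $O(\varepsilon/\delta)$ to $\mathcal R$. To the first two terms apply (F2) with
$$\Gamma(x,r)=\phi(x)\iint N(r,\tilde\rho(s,y))\,\omega_\delta'(y-x)\,\omega_\delta(s-t)\,dy\,ds .$$
Its total variation is at most $C/\delta$, because $N$ is Lipschitz in $c$ and $\tilde\rho(s)$ is uniformly BV. Thus $|\mathcal R|\le C\varepsilon/\delta$. Take $\delta=\sqrt\varepsilon$. ∎

## 4. One-sided estimates and uniqueness

Each $X_\varepsilon$ is a motion. By Helly's theorem at rational times and the Lipschitz bound in $t$, every sequence $\varepsilon\to0$ has a subsequence along which $X_\varepsilon(\cdot,a)\to X(\cdot,a)$ locally uniformly for every $a$. We call such an $X$ a *limit motion*.

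**Lemma 6.** *Let $\eta$ be sloping. Every limit motion satisfies (L). It satisfies (U) whenever $f>k$ a.e. on $(a,b)\cap\{\rho_0=0\}$. In particular, it is admissible under (1.3).*

*Proof.* Fix $\varepsilon$ and work on the rectangle $(t,c)\in[t_0,t_1]\times[a,b]$. The integral $\Theta=\iint\theta J\,dc\,dt$ over this rectangle tends to $0$ with $\varepsilon$, by Lemma 5. Set
$$P=(J-T(c,k))^+,\qquad F=\langle(v-k)^+\rangle,\qquad F^-=\langle(k-v)^+\rangle .$$
Since $\{J>T(c,k)\}=\{v>k\}$, inequality (2.2) gives $\partial_tP\le\partial_cF$. Also
$$F^-\le\theta\ \text{ where }v>k,\qquad F\le\theta\ \text{ where }v\le k.\tag{4.1}$$

For an integrable $\sigma$ with $0\le\sigma\le T(\cdot,k)$, let
$$Z(t,c)=X_\varepsilon(t,c)-kt-\int_a^c\sigma .$$
Then $\partial_tZ=F-F^-$ and $\partial_cZ=J-\sigma$. For piecewise linear $\psi\ge0$,
$$\partial_t(\psi(Z)P)-\partial_c(\psi(Z)F)\le\mathcal S:=\psi'(Z)\big[(P-J+\sigma)F-PF^-\big].$$
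If $\psi(Z)$ vanishes on the sides $t=t_0$ and $c=b$, integration yields
$$\int_a^b\psi(Z)P\,dc\,\Big|_{t=t_1}+\int_{t_0}^{t_1}\psi(Z)F\,dt\,\Big|_{c=a}\le\iint\mathcal S .\tag{4.2}$$
Both terms on the left are nonnegative.

*Lower bound.* We may assume $\ell_k(a,b)<\infty$. Take $\sigma=T(\cdot,k)$ and $\psi(Z)=(\Lambda-Z)^+$, where $\Lambda$ is the minimum of $Z$ on those two sides.

Here $P-J+\sigma\ge0$, so $\mathcal S\le PF^-\le J\theta$ by (4.1). Since $P\ge\partial_cZ$, the first term of (4.2) is at least $\frac12\psi(Z(t_1,a))^2$. Hence
$$X_\varepsilon(t_1,a)-kt_1\ge\Lambda-\sqrt{2\Theta}.$$
Use $Z(t_0,c)\ge X_\varepsilon(t_0,a)-kt_0-\ell_k(a,b)$ and let $\varepsilon\to0$. This gives (L).

*Upper bound.* Take $\sigma=\min\{T(\cdot,k),n\rho_0\}$ and $\psi(Z)=(Z-\Lambda)^+$, where $\Lambda$ is now the maximum on those two sides.

Where $v>k$, we have $P-J+\sigma\le0$. Where $v\le k$, we have $P=0$ and $\sigma\le n\bar\rho J$. So $\mathcal S\le n\bar\rho J\theta$. Since $F\ge\partial_tZ$, the second term of (4.2) gives
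$$X_\varepsilon(t_1,a)-kt_1\le\Lambda+\sqrt{2n\bar\rho\,\Theta}.$$
Use $Z(t_0,c)\le X_\varepsilon(t_0,b)-kt_0$, let $\varepsilon\to0$, and then let $n\to\infty$. By hypothesis $T(\cdot,k)=0$ a.e. on $(a,b)\cap\{\rho_0=0\}$, so $\int_a^b\sigma\uparrow\ell_k(a,b)$. This gives (U).

Under (1.3) the hypothesis holds for all $k<\bar v$. For $k\ge\bar v$, every motion satisfies (U). ∎

The next lemma doubles only the time variable, in the manner of [10]. It therefore needs no regularity of $T$ in $a$.

**Lemma 7.** *Let $X,Y$ be motions, with $X$ satisfying (U) and $Y$ satisfying (L). Then $X(t,a+)\le Y(t,a+)$ for all $t$ and $a$.*

*Proof.* Fix $a_0\in\mathbb R$ and $\lambda\in(0,1)$. Put $h=\lambda^2$ and $r=\lambda h/2$. By (V),
$$\ell_{k+K\lambda}\ge e^\lambda\ell_k.\tag{4.3}$$
For $t,s\in[0,t_*]$ and $a>a_0$ define
$$\Psi(t,s,a)=e^{-\lambda}X(t,a)-Y(s,a)-\frac{(t-s)^2}{2\lambda}-(K+2)\lambda t .$$
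Then $\Psi\le-(1-e^{-\lambda})a+\bar vt-(t-s)^2/(2\lambda)$. If $\min(t,s)\le h$, it follows that
$$\Psi\le B:=\lambda|a_0|+\bar vh+\bar v^2\lambda/2 .$$
Let $M(a)=\max\{B,\max_{t,s}\Psi(t,s,a)\}$. Then $M(a)=B$ for large $a$.

*Step 1: if $a<b$ and $Y(\cdot,b)-Y(\cdot,a)\le r$ on $[0,t_*]$, then $M(a)\le M(b)$.*

We may assume $M(a)>B$. The maximum is then attained at some $t,s>h$. Put $p=(t-s)/\lambda$ and $k=p+\lambda$. Comparison with the point $(t,s-h)$ gives
$$0\le Y(s,a)-Y(s-h,a)\le kh-r.\tag{4.4}$$
In particular $k>0$. Let $\ell=\min\{\ell_k(a,b),r\}$. We claim that for some $\beta\in[0,h]$,
$$Y(s,a)\ge Y(s-\beta,b)+k\beta-\ell .$$
If $\ell=r$, take $\beta=0$. Otherwise apply (L) on $[s-h,s]$, where (4.4) excludes the second alternative.

Next apply (U) on $[t-h,t]$ with speed $k+K\lambda$. For some $\alpha\in[0,h]$,
$$e^{-\lambda}X(t,a)\le e^{-\lambda}X(t-\alpha,b)+(k+K\lambda+\lambda/2)\alpha-\ell .$$
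In the first alternative of (U) this follows from (4.3). In the second, take $\alpha=h$ and use $\lambda h/2=r\ge\ell$.

Combining the two inequalities,
$$\Psi(t-\alpha,s-\beta,b)-\Psi(t,s,a)\ge\frac\lambda2\alpha+\lambda\beta-\frac{(\alpha-\beta)^2}{2\lambda}\ge0,$$
because $(\alpha-\beta)^2\le\lambda^2(\alpha+\beta)$.

*Step 2: $M(c-)\le M(c+)$ for every $c>a_0$.*

The one-sided limits of $X$ and $Y$ at $c$ are uniform in time. Let $k^*\le\bar v$ be the supremum of those $k\ge0$ for which $T(\cdot,k)$ is integrable near $c$, with $k^*=0$ if there are none.

Let $a\uparrow c$ and $b\downarrow c$. Using (U) with $k>k^*$, and (L) with $k<k^*$ and $t_0=0$, we get
$$X(t,c-)\le X(t-\alpha,c+)+k^*\alpha\quad\text{for all }\alpha\in[0,t],$$
$$Y(s,c-)\ge Y(s-\beta,c+)+k^*\beta\quad\text{for some }\beta\in[0,s].$$
If $k^*=0$, the second line holds trivially with $\beta=s$.

If $\beta\le t$, take $\alpha=\beta$ to obtain $\Psi(t,s,c-)\le\Psi(t-\beta,s-\beta,c+)$. If $\beta>t$, take $\alpha=t$ to obtain $\Psi(t,s,c-)\le-(1-e^{-\lambda})c\le B$.

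*Conclusion.* By Steps 1 and 2, $M$ is nondecreasing on a punctured neighbourhood of each point. So $c\mapsto M(c+)$ is locally, hence globally, nondecreasing. It therefore equals $B$. Thus $\Psi(t,t,c+)\le B$, and we let $\lambda\to0$. ∎

## 5. Proof of Theorem 2

**(a)** By Lemma 6, limit motions are admissible. By Lemma 7, two admissible motions agree at every label where both are continuous in $a$ at all rational times. This excludes only countably many labels, and gives uniqueness.

A limit motion also agrees with $X$ at every continuity label of $X$, by monotonicity. So the whole family converges at those labels. For continuous $g$, the measure $\rho_\varepsilon g(u_\varepsilon)\,dx$ is the push-forward of $\rho_0g(u_0)\,da$ under $X_\varepsilon(t,\cdot)$. Hence it converges weakly-∗.

In (b) and (c), $X$ is any limit motion, and (1.3) is not used.

**(b)** The function $X$ is Lipschitz in $t$ and monotone in $a$, so it is pointwise Lipschitz at almost every point. By Stepanov's theorem it is differentiable a.e. Write $w=\partial_tX$ and $J=\partial_aX$ for the pointwise derivatives. We claim that
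$$w<f(a)\quad\text{and}\quad J=T(a,w)\qquad\text{a.e. on }\{\rho_0(a)>0\}.\tag{5.1}$$

Fix a differentiability point $(t,a)$ with $t>0$ and $\rho_0(a)>0$, such that $a$ is a Lebesgue point of $\rho_0$ and a continuity point of $u_0$. Let $0\le k<f(a)$. Then $f>k$ near $a$, so (U) holds there. Also $\ell_k(a,a+h)=hT(a,k)+o(h)$.

Take $b=a+h$ and $t_0=t-Nh$. Subtract $X(t,a)$ in (U) and (L), divide by $h$, and let $h\to0$. This gives
$$0\le\max\{J-T(a,k),\ J-N(w-k)\}\quad\text{if }k<w,$$
$$0\ge\min\{J,\ N(k-w)\}-T(a,k)\quad\text{if }k>w.$$
Taking $N$ large, we find $J\ge T(a,k)$ for $k<w$ and $J\le T(a,k)$ for $k>w$. Moreover $J\ge T(a,0)$ a.e. on $\{\rho_0>0\}$, since $J_\varepsilon\ge T(a,0)$ there. The function $T(a,\cdot)$ is continuous and tends to $\infty$ at $f(a)$. This proves (5.1).

The measure $\rho_0\,da$ is concentrated on $\{0<J<\infty\}$. On this set $X(t,\cdot)$ is injective and the change of variables formula holds. Hence $\rho(t,X)=\rho_0/J$ and $u(t,X)=u_0$, and (5.1) says that $\partial_tX=V(\rho,u)(t,X)$.

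For a test function $\varphi$, integrate $\frac d{dt}\varphi(t,X(t,a))$ against $\rho_0g(u_0)\,da\,dt$, with $g=1$ and with $g(u)=u$. This is the weak formulation of (1.2).

**(c)** Locally, $\iint\rho_0|v_\varepsilon-W_\varepsilon|\,da\,dt\le\bar\rho\iint\theta\,dx\,dt\to0$. Also $W_\varepsilon=\partial_tX_\varepsilon\rightharpoonup w$. So on $\{\rho_0>0\}$ every Young measure $\nu_{t,a}$ of $v_\varepsilon$ has mean $w$.

On that set $\min\{T(a,v_\varepsilon),n\}\le\partial_aX_\varepsilon$. Pass to the limit in distributions, take absolutely continuous parts, and let $n\to\infty$. This gives
$$\int T(a,k)\,d\nu_{t,a}(k)\le J=T(a,w).$$
Strict concavity of $\rho V$ means that $\tau\mapsto V(1/\tau,u)$ is strictly concave. So $T(a,\cdot)$ is strictly convex, and Jensen's inequality forces $\nu=\delta_w$.

Thus $\rho_\varepsilon(t,X_\varepsilon)=R(v_\varepsilon,u_0)\to\rho(t,X)$ locally in measure on $\{\rho_0>0\}$. Consequently
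$$\iint\varphi\,\rho_\varepsilon^2g(u_\varepsilon)^2\,dx\,dt=\iint(\varphi\rho_\varepsilon)(t,X_\varepsilon)\,g(u_0)^2\rho_0\,da\,dt\to\iint\varphi\,\rho^2g(u)^2\,dx\,dt .$$
Weak convergence and convergence of norms give strong convergence in $L^2_{\rm loc}$.

On a compact subset of the region in (c), we have $V(0,u_\varepsilon)\ge k'$ for a fixed $k'>k$ and all small $\varepsilon$. There $J_\varepsilon\mathcal E_k=|J_\varepsilon-T(\cdot,k)|$, so (2.2) gives
$$\partial_t\mathcal E_k+\partial_x\big(\mathcal E_kW-\langle|v-k|\rangle\big)\le0 .$$
This flux differs from that of (1.4) by $O(\theta)$. The entropy pair in (1.4) equals $(1,k)$ at $\rho=0$, so it is a continuous function of $(\rho,\rho u)$ on $\{V(0,u)\ge k'\}$. We may therefore pass to the limit. ∎

## 6. Proof of Theorem 3

### 6.1 Lagrangian form

First, $v_\varepsilon\le k_+$. To see this, let $y=(\log J-\log T(a,k_+))^+$. Then $y(0,\cdot)=0$ and $(v-k_+)^+\le Ky$. By (2.1), $\partial_ty\le\varepsilon^{-1}\eta(0+)K\|y(t)\|_\infty$, so $y=0$.

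On $\mathbb R\times[0,k_+]$, both $T$ and $\partial_kT$ lie between positive constants. Hence the maps $X_\varepsilon(t,\cdot)$ are uniformly bi-Lipschitz. Also
$$\Delta_a(\xi,k):=|T(a,\xi)-T(a,k)|$$
is comparable to $|\xi-k|$.

A **relaxed solution** is a measurable function $v(t,a)\in[0,k_+]$, together with a measurable family of probability measures $\pi_{t,a}$ on $[0,k_+]$, such that
$$\partial_t\Delta_a(v,k)-\partial_a\int|\xi-k|\,d\pi_{t,a}(\xi)\le0\qquad\text{for all }k\in[0,k_+],\tag{6.1}$$
in the sense of distributions with initial datum $v_0$. Its *defect* is
$$\Theta=\int_0^{t_*+1}\|\theta\|\,dt,\qquad\theta=\int|\xi-v|\,d\pi .$$
Norms are now taken in the variable $a$.

By (2.2), $v_\varepsilon$ is a relaxed solution, with $\pi$ the law of $v_\varepsilon^z$ under $\eta(z)\,dz$.

Relaxed solutions with $\theta=0$ correspond exactly to the entropy solutions in the theorem, as in [18]. Indeed, an entropy solution has density bounded below. Its mass potential defines a bi-Lipschitz change of variables with $\partial_tX=v$ and $\partial_aX=\rho_0/\rho$. The second equation of (1.2) becomes $u=u_0(a)$, and (1.4) becomes (6.1). Conversely, (6.1) with $k=0$ and $k=k_+$ gives $\partial_tT(a,v)=\partial_av$, which defines $X$.

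### 6.2 Stability and case (a)

Uniqueness for adapted entropies is known [3, 17]. We need a quantitative version that allows a defect. Put
$$m(\delta)=\delta+\sup_{|r|\le\delta}\|v_0(\cdot+r)-v_0\| .$$

**Lemma 8.** *Let $(v,\pi)$ and $(\tilde v,\tilde\pi)$ be relaxed solutions. For a.e. $t_1\le t_*$,*
$$\|v(t_1)-\tilde v(t_1)\|\le C\big(m(\delta)+(\Theta+\tilde\Theta)/\delta\big).\tag{6.2}$$
*If $\tilde\Theta=0$, then also*
$$C^{-1}\|v(t_1)-\tilde v(t_1)\|\le Cm(\delta)+C\int_0^{t_1}\big(\|v-\tilde v\|+\|\theta\|\big)dt+\mathcal R(t_1),\tag{6.3}$$
*where*
$$\mathcal R(t_1)=\int_0^{t_1}\!\!\iint[H(t,a,\xi)-H(t,a,v)]\,d\pi_{t,a}(\xi)\,da\,dt,$$
$$H(t,a,k)=\phi(a)\int\omega_\delta'(s-t)\,\Delta_a(k,\tilde v(s,a))\,ds .$$

*Proof.* We first show that
$$\|\tilde v(s)-v_0\|\le Cm(\delta)\qquad\text{for a.e. }s\le\delta.\tag{6.4}$$
Take $k=v_0(b)$ in (6.1), test with $\phi(a)\omega_\delta(b-a)$ on $[0,s]$, and integrate in $b$. The initial term and the term containing $\phi'$ are at most $Cm(\delta)$. In the term containing $\omega_\delta'$ we may subtract $\int|\xi-v_0(a)|\,d\tilde\pi$, because $\int\omega_\delta'=0$. That term is then at most $Cs\,m(\delta)/\delta$. This proves (6.4).

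Next, integrate (6.1) for $v$ in $k$ against $\tilde\pi_{s,b}$, and (6.1) for $\tilde v(s,b)$ in $k$ against $\pi_{t,a}$. The two inequalities have the same flux,
$$\iint|\xi-\tilde\xi|\,d\pi_{t,a}\,d\tilde\pi_{s,b}.$$
Add them and test with $\chi(t)\phi(a)\omega_\delta(s-t)\omega_\sigma(b-a)$. The terms containing $\omega_\sigma'$ cancel.

Let $\sigma\to0$. This uses only $L^1$-continuity of translations, applied to the data, to $\tilde v$ and to the distribution function of $\tilde\pi$. Then let $\chi\to\mathbf 1_{[0,t_1]}$. Finally, replace $\tilde\pi$ by the Dirac mass at $\tilde v$, at a cost of $C\tilde\Theta/\delta$.

With $\mathcal A(t)=\int\omega_\delta(s-t)\,\|\Delta_a(v(t),\tilde v(s))\|\,ds$, and using (6.4) for the initial term, we obtain
$$\mathcal A(t_1)\le Cm(\delta)+C\tilde\Theta/\delta+C\int_0^{t_1}(\mathcal A+\|\theta\|)\,dt+\mathcal R(t_1).\tag{6.5}$$
Since $|\mathcal R|\le C\Theta/\delta$, Gronwall's inequality bounds $\mathcal A$ by the right side of (6.2). Applied to the pair $(\tilde v,\tilde v)$, this bound gives
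$$\int\omega_\delta(s-t)\,\|\tilde v(t)-\tilde v(s)\|\,ds\le C\big(m(\delta)+\tilde\Theta/\delta\big).\tag{6.6}$$
Now (6.2) and (6.3) follow by the triangle inequality. ∎

For a sloping kernel, $\Theta_\varepsilon\to0$ by Lemma 5. By (6.2), $v_\varepsilon$ is Cauchy in $C([0,t_*];L^1(\phi\,da))$. Its limit $\tilde v$ is a relaxed solution with zero defect, and it is the only one. This proves existence and uniqueness. Moreover, by (6.2), every family of relaxed solutions whose defect tends to zero converges to $\tilde v$.

Let $X$ be the flow associated with $\tilde v$. We have
$$|\partial_t(X_\varepsilon-X)|\le|v_\varepsilon-\tilde v|+\theta,\qquad|\partial_a(X_\varepsilon-X)|\le C|v_\varepsilon-\tilde v|.\tag{6.7}$$
So $X_\varepsilon\to X$ locally uniformly. By (F1), $\rho_\varepsilon=R(v_\varepsilon,u_0)\circ X_\varepsilon^{-1}$ and $u_\varepsilon=u_0\circ X_\varepsilon^{-1}$ converge as claimed.

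### 6.3 The rate

For BV data, $m(\delta)\le C\delta$. Since $\partial_a\tilde v=\partial_tT(a,\tilde v)$, inequality (6.6) bounds by $C\delta$ the norm of the $a$-derivative of
$$\int\omega_\delta(h)\int_t^{t+h}\tilde v(s,a)\,ds\,dh .$$
Dividing by $\delta$ and letting $\delta\to0$ gives $\int\phi\,d|\partial_a\tilde v(t)|\le C$ on bounded time intervals.

Therefore $a\mapsto H(t,a,\cdot)\in C^0$ has total variation at most $C/\delta$. The same holds for
$$\Gamma(t,a,k)=\int_0^k\frac{\partial_kH}{T}\,dk'=\Big[\frac HT\Big]_0^k+\int_0^k\frac{H\,\partial_kT}{T^2}\,dk',$$
because $T$ and $\partial_kT$ are Lipschitz functions of $(\rho_0,u_0)$. Total variation is unchanged on passing from $a$ to $x=X_\varepsilon(t,a)$.

Now $da=dx/T(a,v)$ and $|\partial_kH|\le C\phi/\delta$. Hence
$$\frac{H(t,a,v^z)-H(t,a,v)}{T(a,v)}=\Gamma(t,a,v^z)-\Gamma(t,a,v)+O\big(\phi\,|v^z-v|^2/\delta\big).$$
By (F2) and (2.3), $|\mathcal R|\le C\varepsilon/\delta$. With $\delta=\sqrt\varepsilon$, inequality (6.3) and Gronwall's inequality give $\|v_\varepsilon(t)-\tilde v(t)\|\le C\sqrt\varepsilon$.

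By (6.7), $X_\varepsilon(t)-X(t)$ is $O(\sqrt\varepsilon)$ in $W^{1,1}_{\rm loc}$, hence in $L^\infty_{\rm loc}$. Since $\tilde v(t)$ and $u_0$ have locally bounded variation, uniformly in $t$, the rate carries over to $(\rho_\varepsilon,u_\varepsilon)$.

### 6.4 Case (b)

Estimate (2.3) is no longer available, so oscillations at scale $\varepsilon$ might survive. We show that the error they cause has a sign, and that a one-sided bound on $\tilde v$ controls it.

*Step 1: the Oleinik bound $\partial_t\tilde v\le A:=A_0/\inf\partial_kT$.*

We use an auxiliary Lagrangian model, similar to that of [8]. Let $\bar w(a)=\int_0^\infty e^{-z}w(a+\sigma z)\,dz$. Solve the following ODE in $L^\infty(\mathbb R)$:
$$\partial_tT(a,w)=(\bar w-w)/\sigma=\partial_a\bar w,\qquad w(0)=v_0 .$$
A bounded function $g$ with $\partial_tg\le c(t,a)(\bar g-g)$, where $c\ge0$ is bounded, has nonincreasing essential supremum. Applied to $\pm w$, this keeps $w$ in $[0,k_+]$ and gives global existence.

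The function $p=\partial_tw$ satisfies
$$\partial_kT\,\partial_tp+\partial_k^2T\,p^2=(\bar p-p)/\sigma .$$
Concavity of $\rho V$ gives $\partial_k^2T\ge0$, and $p(0)\le A$. Hence $p\le A$.

As in (2.2), $w$ is a relaxed solution, with $\pi$ the law of $w(a+\sigma z)$ under $e^{-z}dz$. Moreover
$$\partial_t\int_0^wk\,\partial_kT\,dk=\partial_a\overline{w^2/2}-\frac1{2\sigma}\int|\xi-w|^2\,d\pi ,$$
so its defect is $O(\sqrt\sigma)$. Thus $w\to\tilde v$ as $\sigma\to0$, and the bound follows.

*Step 2: the sign of the error.*

Along a subsequence, take weak-∗ limits in Lagrangian variables:
$$|v_\varepsilon-\tilde v|\rightharpoonup e(t,a),\qquad\theta\rightharpoonup\bar\theta(t,a),\qquad\langle\mathbf 1_{v_\varepsilon>k}\rangle-\mathbf 1_{v_\varepsilon>k}\rightharpoonup d(t,a,k).$$
We claim that
$$\bar\theta\le Ce,\qquad0\le d\le C\bar\theta.\tag{6.8}$$

Let $a^z$ be the label at position $X_\varepsilon(t,a)+\varepsilon z$. The maps $a\mapsto a^z$ are uniformly bi-Lipschitz and, for fixed $z$, tend to the identity. We have
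$$|v_\varepsilon^z-v_\varepsilon|\le|v_\varepsilon-\tilde v|(a^z)+|\tilde v(a^z)-\tilde v(a)|+|v_\varepsilon-\tilde v|(a).$$
A change of variables and (F1) give the first inequality in (6.8).

For the second, let $g=G(v_\varepsilon)$, where $G:[0,k_+]\to[0,1]$ is Lipschitz and nondecreasing. Let $\zeta(t,a)\ge0$ be a test function. As a function of $x$, it is uniformly Lipschitz. So $\iint\zeta(\beta-\langle\beta\rangle)\,dx\,dt\to0$ for every uniformly bounded family $\beta$.

By (2.1), $|\partial_x\langle g\rangle|^2\le CD/\varepsilon$. The first part of Lemma 5 then gives $\langle g\rangle(x+\varepsilon z)-\langle g\rangle(x)\to0$ in $L^2_{\rm loc}$. Taking $\beta=(\langle g\rangle-g)/J$, we obtain
$$\iint\zeta(\langle g\rangle-g)\,da\,dt=\iint\zeta\big[\langle1/J\rangle\langle g\rangle-\langle g/J\rangle\big]dx\,dt+o(1).$$
The bracket equals
$$\frac12\iint\eta(z)\eta(z')\Big(\frac1{J^{z'}}-\frac1{J^{z}}\Big)\big(G(v^z)-G(v^{z'})\big)\,dz\,dz' .$$
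Here $J^z=T(a^z,v^z)$. By (F1), applied to $\rho_0$ and $u_0$, we may replace it by $T(a,v^z)$ with an error that vanishes in $L^1_{\rm loc}$.

Both $T(a,\cdot)$ and $G$ are nondecreasing, so the resulting expression lies between $0$ and $C\theta$, with $C$ independent of $G$. Thus $0\le\int G'(k)\,d(t,a,k)\,dk\le C\bar\theta$ for every such $G$. This proves (6.8).

*Step 3: conclusion.*

Let $\chi_\delta(t,a,k)=\int\omega_\delta(h)\,\mathbf 1_{\tilde v(t+h,a)>k}\,dh$. Differentiating the definition of $H$ gives
$$\partial_kH=2\phi\,\partial_kT\,\partial_t\chi_\delta .$$
By Step 1, $\int(\mathbf 1_{\tilde v(s+r)>k}-\mathbf 1_{\tilde v(s)>k})^+dk\le Ar$ for $r>0$. Hence $\int(\partial_t\chi_\delta)^+dk\le A$.

For fixed $\delta$, (6.8) now yields
$$\lim_{\varepsilon\to0}\mathcal R(t_1)=\int_0^{t_1}\!\!\iint d(t,a,k)\,\partial_kH\,dk\,da\,dt\le CA\int_0^{t_1}\|e\|\,dt,$$
with $C$ independent of $\delta$. In (6.3), let $\varepsilon\to0$ weakly in $t_1$, and then let $\delta\to0$. This gives $\|e(t_1)\|\le C\int_0^{t_1}\|e\|\,dt$, so $e=0$.

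By (6.8), $\bar\theta=0$. The subsequence and $t_*$ were arbitrary, so $\Theta_\varepsilon\to0$. Section 6.2 now gives the convergence. ∎

## 7. Proof of Proposition 4

**Sharpness of the rate.** Take a smooth $V(\rho)$ on $[0,1]$, with $V'<0$, that equals $1/\rho-1$ on $[\frac12,1]$. Let $\rho_0=\frac12$ for $x<0$ and $\rho_0=1$ for $x>0$. Theorems 1 and 3 both apply, and $\rho_\varepsilon\in[\frac12,1]$ by §6.1. The flux is affine on that interval, so the entropy solution is $\tilde\rho=\rho_0(x+t)$.

Identity (2.4) becomes
$$\partial_t(\rho v^2/2)+\partial_x\big(\rho v^2W/2-\langle v^2/2\rangle\big)=-D .$$
The entropy solution satisfies the local version of this identity with $D=0$. Let
$$\mathsf e=\varepsilon+\sup_{t\le1}\|\rho_\varepsilon(t)-\tilde\rho(t)\|_{L^1(-5,5)} .$$
Since $\int z\eta<\infty$, the functions $W$ and $\langle v^2\rangle$ are within $C\mathsf e$ of $\tilde v$ and $\tilde v^2$ in $L^1(-4,4)$. Subtracting the two identities and testing with a cutoff gives $\int_0^1\int_{-3}^3D\le C\mathsf e$.

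On the other hand, $W(t)$ is within $C\mathsf e$ of a unit step in $L^1$. So it changes by at least $\frac12$ over an interval of length $C\mathsf e$, and $\int_{-3}^3|\partial_xW|^2dx\ge1/(C\mathsf e)$. By (2.1), $\varepsilon|\partial_xW|^2\le CD$. Hence $\mathsf e^2\ge\varepsilon/C$.

**A limit that is not a solution.** Let $V=u-\rho$, $I=[0,2]$ and $\bar\rho=2$. Let $S\subset\mathbb R$ be closed, 1-periodic, nowhere dense and of positive measure. Put
$$(\rho_0,u_0)=(1,2)\ \text{ on }S,\qquad\rho_0=u_0=\operatorname{dist}(\cdot,S)\ \text{ off }S.$$
Then $\rho_0>0$ everywhere and $v_0=\mathbf 1_S$.

Let $k>0$. If $(a,b)$ meets $S$, it contains an open set on which $f<k$, so $\ell_k(a,b)=\infty$. Otherwise $T(\cdot,k)\ge1$ on $(a,b)$. In both cases $\ell_k(a,b)\ge b-a$, so the stationary motion $X(t,a)=a$ satisfies (L). It satisfies (U), and (L) with $k=0$, trivially.

By Theorem 2(a), the limit is the stationary state $(\rho_0,\rho_0u_0)$. Its flux $\rho_0v_0=\mathbf 1_S$ is not constant, so it does not solve (1.2). ∎

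## Appendix. Existence for (1.1) with bounded data

Fix $\varepsilon$. Let $\mathcal C$ be the set of $W\in L^\infty((0,\infty)\times\mathbb R)$ with $0\le W\le\bar v$ and $|\partial_xW|\le\eta(0+)\bar v/\varepsilon$. It is convex, and it is compact and metrizable in the weak-∗ topology.

Put $G(a,y)=V(\min\{\rho_0(a)e^{-y},\bar\rho\},u_0(a))^+$. This function is bounded and $K$-Lipschitz in $y$.

Given $W\in\mathcal C$, let $X$ be its flow and let $a^z=X(t,\cdot)^{-1}(X(t,a)+\varepsilon z)$. Picard iteration in $L^\infty$ solves
$$\partial_ty=\frac1\varepsilon\int[v(t,a^z)-v(t,a)]\,d\mu(z),\qquad v=G(a,y),\qquad y(0)=0 .$$
Wherever $(\rho_0e^{-y},u_0)\notin\mathcal U$, we have $v=0$ and so $\partial_ty\ge0$. The state therefore stays in $\mathcal U$. Define $\mathcal TW=\langle v\circ X^{-1}\rangle$, which lies in $\mathcal C$ by (2.1).

The map $\mathcal T$ is continuous. Indeed, if $W_n\rightharpoonup W$, the flows converge locally uniformly and are uniformly bi-Lipschitz on bounded time intervals. By (F1) and Fatou's lemma, the function
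$$q(t)=\sup_c\limsup_n\int_c^{c+1}|y_n-y|(t,a)\,da$$
satisfies $q(t)\le C_\varepsilon\int_0^tq$. So $q=0$, and $\mathcal TW_n\to\mathcal TW$.

The Schauder–Tychonoff theorem gives a fixed point. For it, $\partial_ty=\partial_xW(t,X)$ by (2.1), so $e^y=\partial_aX$. Thus $(\rho,u)=(\rho_0e^{-y},u_0)\circ X^{-1}$ solves (1.1). ∎
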